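\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\Mn}{\mathfrak M_c}
\newcommand{\Mt}{\widetilde{\mathfrak M}_c}
\newcommand{\Mh}{\widehat{\mathfrak M}_c}
\newcommand{\tC}{\widetilde C}
\newcommand{\ls}{\lesssim}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\oL}{\overline L}
\newcommand{\oR}{\overline R}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{expl}{Example}
\newtheorem*{nota}{Notation}

\title[Engel elements and chains of centralizers]{Engel elements in groups with a chain condition on centralizers}
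\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study groups with no descending chain of centralizers of finite sets whose successive indices tend to infinity. This class contains the groups with the minimal condition on centralizers and those with the uniform chain condition on centralizers up to finite index. In such a group the left Engel elements are shown to form a solvable hypercentral subgroup, and the bounded left Engel elements a nilpotent one. This strengthens the known nilpotency theorems for the Fitting subgroup under either chain condition, and answers a question of Abdollahi on groups with the minimal condition on centralizers.
\end{abstract}

\maketitle

\section{Introduction}

Linear groups and groups definable in stable theories are \emph{$\Mn$-groups}: they satisfy the minimal condition on centralizers. Groups definable in simple theories satisfy a variant of it. A group $G$ is an \emph{$\Mt$-group} if for some natural number $m$ there are no $g_0,\dots,g_m$ in $G$ such that all the indices
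\begin{equation}\label{eq_ind}
[C_G(g_j:j<i):C_G(g_j:j\leq i)],
\end{equation}
for $i\leq m$, are at least $m$. Neither condition implies the other, and neither passes to quotients. Both force the Fitting subgroup $F(G)$, the product of all normal nilpotent subgroups, to be nilpotent. For $\Mn$-groups this is a theorem of Derakhshan and Wagner \cite{DerWag}, following work of Bryant \cite{Bry} and of Poizat and Wagner \cite{PoiWag,Wag95}. On the other side, it was proved by Palac\'in and Wagner \cite{PalWag} for groups type-definable in simple theories, by Hempel \cite{Hem} for groups whose definable sections are all $\Mt$-groups, and recently by Hempel and Karhum\"aki \cite{HemKar} for all $\Mt$-groups.

Nilpotency of $F(G)$ is a statement about elements which are already known to lie in normal nilpotent subgroups. One may ask for the same conclusion from a commutator identity alone. An element $x$ of $G$ is \emph{left Engel} if for each $g\in G$ there is $n$ with $[g,{}_n x]=1$, and \emph{bounded left Engel} if $n$ can be chosen independently of $g$. The sets of these elements are denoted by $L(G)$ and $\oL(G)$. One always has $F(G)\subseteq\oL(G)$ and $\HP(G)\subseteq L(G)$, where the Hirsch--Plotkin radical $\HP(G)$ is the largest normal locally nilpotent subgroup. Both inclusions can be strict. The second is an equality in Noetherian groups by Baer \cite{Bae57}, and in solvable and in linear groups by Gruenberg \cite{Gru59,Gru66}. For $\Mn$-groups, Wagner \cite[Corollary 2.5]{Wag99} proved that $\oL(G)=F(G)$. Abdollahi \cite[Section 3.1.2]{Abd} deduced from Wagner's work that left Engel elements of prime power order of an $\Mn$-group lie in $\HP(G)$, and asked whether $L(G)=\HP(G)$ in every $\Mn$-group.

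We answer this question under a hypothesis which is weaker than both chain conditions and involves no quotients. Call $G$ an \emph{$\Mh$-group} if there is no infinite sequence $(g_i:i<\omega)$ in $G$ for which the indices \eqref{eq_ind} tend to infinity. Here an infinite index counts as larger than every natural number.

\begin{theorem}\label{thm_main}
Let $G$ be an $\Mh$-group, for instance an $\Mn$-group or an $\Mt$-group.
\begin{enumerate}
\item $L(G)=\HP(G)$, and this group is solvable and hypercentral.
\item $\oL(G)=F(G)$, and this group is nilpotent.
\end{enumerate}
\end{theorem}

Part (2) contains all the theorems on the Fitting subgroup listed above, as well as Wagner's theorem. As far as we know, the equality $L(G)=\HP(G)$ is new already for $\Mn$-groups, and the equality $\oL(G)=F(G)$ is new already for groups definable in simple theories. It is not enough to forbid sequences for which all the indices \eqref{eq_ind} are infinite (Example \ref{ex_sharp}).

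Sections \ref{sec_pre} and \ref{sec_Mh} collect the properties of almost centralizers that we need. For the most part they adapt tools from \cite{Hem} and \cite{HemKar} to the non-uniform setting.

In Section \ref{sec_ln} we show that a locally nilpotent $\Mh$-group is solvable and hypercentral, and nilpotent if all its elements are bounded left Engel. For $\Mn$-groups this is known from \cite{DerWag} and from Bludov \cite{Blu}. For $\Mt$-groups, solvability and the nilpotency statement follow from \cite[Proposition 3.6 and Lemma 3.8]{HemKar}. Instead of Bryant's lemma on iterated centralizers we use an embedding into an ultrapower, which gives the three conclusions at once.

Section \ref{sec_engel} shows that the left Engel elements generate a locally nilpotent group. Its outline is Baer's argument with maximal intersections \cite{Bae57}, whose use under a chain condition on centralizers goes back to Bryant \cite{Bry} and Wagner \cite{Wag99}. The difficulty is that a maximal intersection need not obviously exist. We obtain one by showing that the intersections above a suitable one all lie in a single canonical solvable subgroup. The last section contains consequences, among them that the right Engel elements also form a subgroup, and examples.

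\begin{nota}
We write $x^g=g^{-1}xg$, $[x,g]=x^{-1}x^g$, $[x,{}_0g]=x$ and $[x,{}_{n+1}g]=[[x,{}_ng],g]$. A \emph{normal section} of $G$ is a quotient $U/V$ of normal subgroups $V\leq U$ of $G$, on which $G$ acts by conjugation. If $G$ acts on a group $A$ and $X\subseteq G$, then $C_A(X)$ is the group of elements of $A$ fixed by $X$. No saturation or definability is assumed.
\end{nota}

\section{Almost centralizers and Engel elements}\label{sec_pre}

In this section $G$ is an arbitrary group.

\subsection{Almost centralizers}

\begin{defn}
Let $H$ and $K$ be subgroups of $G$. We write $H\ls K$ if $H\cap K$ has finite index in $H$, and call $H$ and $K$ \emph{commensurable} if $H\ls K$ and $K\ls H$. The \emph{almost centralizer} of $K$ in $H$ is the subgroup
$$\tC_H(K)=\{h\in H: [K:C_K(h)]\text{ is finite}\}.$$
\end{defn}

This is Haimo's FC-centralizer \cite{Hai}. The group $\tC_G(K)$ grows when $K$ shrinks, depends only on the commensurability class of $K$, and is normal if $K$ is. If $\Phi$ is a finite normal subgroup of $G$, then an element has finitely many $K$-conjugates if and only if it has finitely many modulo $\Phi$. Hence
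\begin{equation}\label{eq_fin}
\tC_{G/\Phi}(K\Phi/\Phi)=\tC_G(K)/\Phi.
\end{equation}

\begin{fact}[\cite{Neu}]\label{fact_neu}
No group is the union of finitely many subgroups of infinite index.
\end{fact}

\begin{fact}[\cite{Bae52,Ros}]\label{fact_baer}
If $H$ and $K$ are normal subgroups of $G$ and there are only finitely many commutators $[k,h]$ with $k\in K$ and $h\in H$, then $[K,H]$ is finite.
\end{fact}

The next lemma is known: see \cite[Lemma 2.5]{HemKar} for the first part and \cite[Theorem 2.27]{Hem} for the second. We include the short proof.

\begin{lemma}\label{lem_sym}
Let $H$ and $K$ be subgroups of $G$ and $d$ a natural number such that $[H:C_H(k)]\leq d$ for all $k\in K$. Put $H_0=\tC_H(K)$.
\begin{enumerate}
\item $[H:H_0]\leq d$.
\item If $H$ and $K$ are normal, then so is $H_0$, and $[K,H_0]$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $h_0,\dots,h_d\in H$ satisfy $h_ih_j^{-1}\notin H_0$ for $i\neq j$. By Fact \ref{fact_neu} some $k\in K$ commutes with none of these elements $h_ih_j^{-1}$. Then $[H:C_H(k)]>d$, a contradiction.

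(2) Normality is clear. Choose $k\in K$ with the largest possible number of $H_0$-conjugates, and list them as $k^{h_1},\dots,k^{h_n}$ with $h_i\in H_0$. The group $C=C_K(h_1,\dots,h_n)$ has finite index in $K$. For $c\in C$ the elements $(ck)^{h_i}=ck^{h_i}$ are distinct, so they are all the $H_0$-conjugates of $ck$. Thus for $h\in H_0$ there is $i$ with $c^hk^h=ck^{h_i}$, that is, $[c,h]=k^{h_i}(k^h)^{-1}$. So $[c,h]$ takes finitely many values. Let $t$ range over a finite right transversal of $C$ in $K$. Since each $t$ has finitely many $H_0$-conjugates, $[ct,h]=[c,h]^t[t,h]$ takes finitely many values too, and Fact \ref{fact_baer} applies.
\end{proof}

\subsection{Engel elements}

\begin{fact}\label{fact_engel}
Let $G$ be generated by left Engel elements.
\begin{enumerate}
\item \textup{(\cite{Bae57})} If $G$ is finite, it is nilpotent.
\item \textup{(\cite[Proposition 3 and Theorem 4]{Gru59})} If $G$ is solvable, it is locally nilpotent. If $G$ is solvable and generated by bounded left Engel elements, then all its elements are bounded left Engel.
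\end{enumerate}
\end{fact}

\begin{remark}\label{rem_fbs}
If $G$ is generated by left Engel elements and $G/\Phi$ is solvable for some finite normal subgroup $\Phi$, then $G$ is solvable. Indeed, $C_G(\Phi)$ is solvable, and the finite group $G/C_G(\Phi)$ is nilpotent.
\end{remark}

\section{$\Mh$-groups}\label{sec_Mh}

We shall need the chain condition for modules as well as for groups.

\begin{defn}
An action of a group $G$ on a group $A$ by automorphisms is \emph{tame} if for every $X\subseteq G$ there are a finite set $W\subseteq X$ and a natural number $d$ such that
$$[C_A(W):C_A(W\cup\{x\})]\leq d\quad\text{for all }x\in X.$$
We call $(W,d)$ a \emph{witness} for $X$.
\end{defn}

\begin{lemma}\label{lem_equiv}
A group $G$ is an $\Mh$-group if and only if its action on itself by conjugation is tame. All $\Mn$-groups and all $\Mt$-groups are $\Mh$-groups.
\end{lemma}

\begin{proof}
If $X$ has no witness, we can choose $g_i\in X$ recursively such that the index \eqref{eq_ind} exceeds $i$. Conversely, if $(W,d)$ is a witness for $\{g_i:i<\omega\}$, then the index \eqref{eq_ind} is at most $d$ as soon as $W\subseteq\{g_j:j<i\}$.

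The assertion on $\Mn$-groups is clear. Deleting initial terms of a sequence does not decrease the indices \eqref{eq_ind} attached to the remaining ones. So a sequence whose indices tend to infinity violates the $\Mt$-condition for every $m$.
\end{proof}

\begin{lemma}\label{lem_tame}
Suppose that $G$ acts tamely on $A$.
\begin{enumerate}
\item $G$ acts tamely on every $G$-invariant subgroup of $A$ and on every ultrapower of $A$.
\item If $X_0\subseteq X_1\subseteq\cdots$ are finite subsets of $G$, then $[C_A(X_i):C_A(X_{i+1})]$ is finite for all large $i$.
\item If $U\leq A$ and $T\subseteq G$ are such that $[U:C_U(t)]$ is finite for all $t\in T$, then these indices are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The same witnesses work. For an ultrapower $A^{\U}$, note that $C_{A^{\U}}(W)=C_A(W)^{\U}$ for finite $W$, and that the ultrapower of a subgroup of index at most $d$ has index at most $d$.

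(2) Let $(W,d)$ be a witness for $\bigcup_iX_i$. Once $W\subseteq X_i$, the index is at most $d^{|X_{i+1}|}$.

(3) If $(W,d)$ is a witness for $T$, then $d\cdot[U:C_U(W)]$ is a bound.
\end{proof}

\begin{lemma}\label{lem_quot}
Subgroups of $\Mh$-groups, and quotients of $\Mh$-groups by finite normal subgroups, are $\Mh$-groups.
\end{lemma}

\begin{proof}
For subgroups the same witnesses work. Let $\Phi$ be a finite normal subgroup of $G$ and $(W,d)$ a witness for $X\subseteq G$. The preimage in $G$ of $C_{G/\Phi}(W)$ contains $C_G(W)$ with index at most $|\Phi|^{|W|}$. Hence the image of $W$, with the bound $d\,|\Phi|^{|W|}$, is a witness for the image of $X$.
\end{proof}

For $\Mt$-groups, parts (3) and (4) below are essentially \cite[Lemma 3.1]{HemKar}.

\begin{prop}\label{prop_basic}
Let $G$ be an $\Mh$-group and $H$ a subgroup.
\begin{enumerate}
\item $H\ls\tC_G(\tC_G(H))$.
\item Every non-empty family of subgroups of the form $\tC_G(K)$ has a maximal member.
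\item If $\tC_G(H)=C_G(H)$, then $C_G(H)=C_G(X)$ for some finite $X\subseteq H$.
\item If $H$ is normal, there are normal subgroups $\Phi\leq H_0\leq H$ of $G$, with $\Phi$ and $H/H_0$ finite, such that
$$\tC_{G/\Phi}(H_0/\Phi)=C_{G/\Phi}(H_0/\Phi)=\tC_G(H)/\Phi.$$
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem_tame}(3), Lemma \ref{lem_sym} applies to $H$ and $K=\tC_G(H)$. This gives (1). It also gives (4), with $H_0=\tC_H(K)$ and $\Phi=[K,H_0]$: the group $K/\Phi$ centralizes $H_0/\Phi$, and it equals $\tC_{G/\Phi}(H_0/\Phi)$ by \eqref{eq_fin}.

(2) Let $X$ be the union of an ascending chain $(\tC_G(K_i):i<\omega)$, and $(W,d)$ a witness for $X$. Choose $i$ with $W\subseteq\tC_G(K_i)$. Then $K_i\ls C_G(W)\ls C_G(x)$ for all $x\in X$, so $X=\tC_G(K_i)$.

(3) Let $(W,d)$ be a witness for $H$. Lemma \ref{lem_sym}(1), applied to $C_G(W)$ and $H$, gives $C_G(W)\ls\tC_G(H)=C_G(H)$. So $C_G(H)$ has finite index in $C_G(W)$, and it suffices to add finitely many elements of $H$ to $W$.
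\end{proof}

\section{Locally nilpotent $\Mh$-groups}\label{sec_ln}

The aim of this section is the following result.

\begin{theorem}\label{thm_ln}
Let $G$ be a locally nilpotent $\Mh$-group. Then $G$ is solvable and hypercentral. If all its elements are bounded left Engel, then $G$ is nilpotent.
\end{theorem}

We prove the two assertions in parallel, and refer to them as the \emph{general case} and the \emph{bounded case}. Throughout this section $G$ is locally nilpotent, and in the bounded case all its elements are bounded left Engel.

\begin{defn}
A normal section of $G$ is \emph{admissible} if it has an ascending series of $G$-invariant subgroups on whose factors $G$ acts trivially. In the bounded case we require the series to be finite.
\end{defn}

So we must show that $G$ is solvable and admissible. Admissibility passes to $G$-invariant subgroups, to quotients and to extensions. Moreover, every finite normal section $U/V$ is admissible and nilpotent. Indeed, there is a finitely generated, hence nilpotent, subgroup $K$ with $U\leq KV$ and $G=K\,C_G(U/V)$.

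\begin{lemma}\label{lem_mod}
Let $A$ be an abelian normal section of $G$ on which $G$ acts tamely. If $G/C_G(A)$ is hypercentral, then $A$ is admissible.
\end{lemma}

\begin{proof}
Suppose not. Consider the finite sets $X\subseteq G$ such that $C_A(X)$ is commensurable with some non-admissible $G$-invariant subgroup of $A$. The empty set is one of them. By Lemma \ref{lem_tame}(2) we can choose such an $X$ so that $[C_A(X):C_A(X_1)]$ is finite for every other such set $X_1\supseteq X$. Let $U$ be a non-admissible $G$-invariant subgroup commensurable with $C_A(X)$, and put
$$T=\{g\in G:[U:C_U(g)]\text{ is finite}\}.$$
This is a normal subgroup of $G$ containing $C_G(A)$. By Lemma \ref{lem_tame}(3) we may apply Lemma \ref{lem_sym} to the normal subgroups $U$ and $UT$ of $U\rtimes G$. We obtain $G$-invariant subgroups $\Phi\leq U_0\leq U$, with $\Phi$ and $U/U_0$ finite, such that $T$ acts trivially on $V=U_0/\Phi$.

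As finite sections are admissible, $V$ is not. In particular $T\neq G$. Since $G/T$ is hypercentral, there is $z\in G\setminus T$ which is central modulo $T$. Then $\zeta(v)=[v,z]$ defines an endomorphism of $V$ commuting with the action of $G$. Write $\ker\zeta=U_1/\Phi$. The $G$-invariant group $U_1$ contains $C_{U_0}(z)$ with index at most $|\Phi|$, so it is commensurable with $C_A(X\cup\{z\})$. The latter has infinite index in $C_A(X)$, because $z\notin T$. By the choice of $X$, the group $U_1$ is admissible, and so is $\ker\zeta$.

Now $\zeta^j$ induces a $G$-equivariant embedding of $\ker\zeta^{j+1}/\ker\zeta^j$ into $\ker\zeta$. By local nilpotency $V=\bigcup_j\ker\zeta^j$, and in the bounded case $V=\ker\zeta^j$ for some $j$. Hence $V$ is admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_ln}]
Let $\F$ be the family of normal subgroups $H$ such that $G/H$ is solvable and admissible. It contains $G$. If $H\in\F$ and $H/H_1$ is a normal section which is finite, or abelian and admissible, then $H_1\in\F$. We want to show that $\{1\}\in\F$.

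By Proposition \ref{prop_basic}(2), choose $H\in\F$ with $\tC_G(H)$ maximal. Take $H_0$ and $\Phi$ as in Proposition \ref{prop_basic}(4). Then $H_0\in\F$, and it is enough to prove the theorem for $G/\Phi$. By Lemma \ref{lem_quot} and \eqref{eq_fin}, we may replace $G$ by $G/\Phi$ and $H$ by $H_0/\Phi$ without losing maximality. So we assume that
$$\tC_G(H)=C_G(H).$$
Put $A=Z(H)$. It is admissible by Lemma \ref{lem_mod}, so we are done if $H=A$.

Suppose that $H\neq A$, and consider the finitely generated subgroups $K$ of $G$ with $K\cap H\not\leq A$. For each of them, $(K\cap H)A/A$ is a non-trivial normal subgroup of the nilpotent group $KA/A$, and thus meets its center. So we can choose
$$a_K\in H\setminus A\quad\text{with}\quad[a_K,K]\leq A.$$
Let $\U$ be an ultrafilter on the set of these subgroups such that each element of $G$ lies in $\U$-almost all $K$. Define
$$\theta:H\to A^{\U},\qquad \theta(h)=([a_K,h])_K\,/\,\U.$$
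This makes sense, as $[a_K,h]\in A$ for almost all $K$. Since $A$ is central in $H$, for $h,h_1\in H\cap K$ and $g\in K$ we have
$$[a_K,hh_1]=[a_K,h]\,[a_K,h_1]\quad\text{and}\quad[a_K,h]^g=[a_K[a_K,g],h^g]=[a_K,h^g].$$
Thus $\theta$ is a $G$-equivariant homomorphism. Let $H_1$ be its kernel. Then $H/H_1$ is an abelian normal section centralized by $H$, on which $G$ acts tamely by Lemma \ref{lem_tame}(1). It is admissible by Lemma \ref{lem_mod}, so $H_1\in\F$. By maximality,
$$C_G(H)\leq C_G(H_1)\leq\tC_G(H_1)=\tC_G(H)=C_G(H).$$
Proposition \ref{prop_basic}(3) now yields a finite set $X\subseteq H_1$ with $C_G(X)=C_G(H)$. As $X\subseteq\ker\theta$, almost all $a_K$ centralize $X$. These $a_K$ lie in $H\cap C_G(H)=A$, contrary to their choice.
\end{proof}

\section{Left Engel elements of $\Mh$-groups}\label{sec_engel}

In this section $G$ is an $\Mh$-group and $E$ is a set of left Engel elements of $G$ which is closed under conjugation. An \emph{$E$-subgroup} is a subgroup generated by a subset of $E$. By Fact \ref{fact_engel} and Theorem \ref{thm_ln}, an $E$-subgroup is solvable if and only if it is locally nilpotent, and then it is hypercentral. We shall prove:

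\begin{theorem}\label{thm_engel}
The group $\langle E\rangle$ is locally nilpotent.
\end{theorem}

\subsection{Maximal intersections}

Local nilpotency is preserved by unions of chains. So every solvable $E$-subgroup lies in a maximal solvable $E$-subgroup, which we simply call \emph{maximal}.

\begin{defn}
An $E$-subgroup is \emph{shared} if it lies in two distinct maximal ones.
\end{defn}

\begin{lemma}\label{lem_norm}
Let $S$ be a solvable $E$-subgroup.
\begin{enumerate}
\item If $e\in E$ normalizes $S$, then $\langle S,e\rangle$ is a solvable $E$-subgroup. In particular $e\in S$ if $S$ is maximal.
\item If $J<S$ is a proper $E$-subgroup, some $e\in(E\cap S)\setminus J$ normalizes $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), put $J_\alpha=JZ_\alpha(S)$. These groups form a continuous ascending chain from $J$ to $S$, with $J_\alpha$ normal in $J_{\alpha+1}$. The least ordinal $\alpha$ with $E\cap J_\alpha\not\subseteq J$ is a successor $\beta+1$. Then $J=\langle E\cap J_\beta\rangle$ is normal in $J_\alpha$.
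\end{proof}

The second half of the next proof is Baer's argument.

\begin{prop}\label{prop_no}
There are no shared subgroup $I$ and solvable $E$-subgroup $Q$ such that
\begin{equation}\label{eq_env}
J\leq Q\ \text{ and }\ N_G(J)\leq N_G(Q)\quad\text{for every shared }J\geq I.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $I$ and $Q$ exist. We first show that every maximal $S\geq I$ contains $Q$. Assume that $Q\not\leq S$, and put $J=\langle E\cap Q\cap S\rangle$. Then $I\leq J$, and $J$ is shared, since a maximal subgroup containing $Q$ differs from $S$. Also $J\neq S$, as $S\leq Q$ would force $S=Q$. By Lemma \ref{lem_norm}(2), some $s\in(E\cap S)\setminus J$ normalizes $J$. By \eqref{eq_env} it normalizes $Q$, so $\langle Q,s\rangle$ lies in a maximal subgroup, which again differs from $S$. Thus $\langle J,s\rangle$ is shared, and \eqref{eq_env} gives $s\in E\cap Q\cap S\subseteq J$, a contradiction.

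As $I$ is shared, $Q$ therefore lies in two distinct maximal subgroups $S$ and $T$, and it is a proper subgroup of both. By \eqref{eq_env}, no shared subgroup properly contains $Q$. Choose $s\in(E\cap S)\setminus Q$ and $t\in(E\cap T)\setminus Q$ normalizing $Q$. Since $\langle Q,t\rangle$ is not shared, $t\notin S$, and so $t\notin N_G(S)$ by Lemma \ref{lem_norm}(1).

The elements $[t,{}_ns]$ all normalize $Q$, and they are eventually trivial. Hence one of them, say $x$, satisfies $x\notin N_G(S)$ and $[x,s]\in N_G(S)$. Then $s^x=s[x,s]^{-1}$ is an element of $E$ normalizing $S$, so $s^x\in S$. Thus $\langle Q,s\rangle$ lies in the two distinct maximal subgroups $S$ and $S^{x^{-1}}$, a contradiction.
\end{proof}

\subsection{Choosing a counterexample}

\begin{lemma}\label{lem_red}
If Theorem \ref{thm_engel} is false, then there is a counterexample $(G,E)$ with a normal subgroup $N$ such that:
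\begin{enumerate}
\item[(a)] $G$ is generated by finitely many elements of $E$ and is not solvable, while $G/N$ is nilpotent;
\item[(b)] $\tC_G(N)=C_G(N)$;
\item[(c)] if $K$ is a non-solvable $E$-subgroup and $M\leq N$ is a normal subgroup of $K$ with $K/M$ solvable, then $\tC_G(M)=C_G(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(G_0,E_0)$ be a counterexample. Call $(K,M)$ a \emph{bad pair} if $K$ is a non-solvable $E_0$-subgroup and $M$ is a normal subgroup of $K$ with $K/M$ solvable. For example, $(\langle E_0\rangle,\langle E_0\rangle)$ is a bad pair. By Proposition \ref{prop_basic}(2), choose a bad pair $(K_0,M_0)$ with $\tC_{G_0}(M_0)$ maximal.

As $K_0$ is not locally nilpotent, finitely many elements of $E_0\cap K_0$ generate a non-nilpotent, hence non-solvable, group $G_1$. Put $N_1=M_0\cap G_1$. Then $(G_1,N_1)$ is a bad pair. By maximality, every bad pair $(K,M)$ with $M\leq M_0$ satisfies $\tC_{G_0}(M)=\tC_{G_0}(M_0)$. In particular,
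\begin{equation}\label{eq_bad}
\tC_{G_1}(M)=\tC_{G_1}(N_1)\quad\text{for every bad pair $(K,M)$ with }M\leq N_1.
\end{equation}

Apply Proposition \ref{prop_basic}(4) to $N_1$ in $G_1$ to obtain $\Phi\leq N_2\leq N_1$. Put $G=G_1/\Phi$ and $N=N_2/\Phi$, and let $E$ be the image of $E_0\cap G_1$. Then $G$ is an $\Mh$-group and (b) holds. By Remark \ref{rem_fbs}, $G$ is not solvable and $G/N$ is solvable. Hence $G/N$ is nilpotent by Fact \ref{fact_engel}, which gives (a).

Given $K$ and $M$ as in (c), choose an $E_0$-subgroup $K_1\leq G_1$ with image $K$, and let $M_1$ be the preimage of $M$ in $K_1$. Then $(K_1,M_1)$ is a bad pair and $M_1\leq N_2$. So (c) follows from \eqref{eq_bad} and \eqref{eq_fin}.
\end{proof}

\subsection{A canonical solvable envelope}

\begin{defn}
A subgroup $V$ of a group $U$ is \emph{large} in $U$ if $V=U$, or if $U$ is infinite and $[U:V]$ is finite.
\end{defn}

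Being large is transitive. The intersection of two large subgroups of $U$ is large in each of them, and hence in $U$.

\begin{proof}[Proof of Theorem \ref{thm_engel}]
Suppose that the theorem is false, and take $G$, $E$ and $N$ as in Lemma \ref{lem_red}. We shall construct $I$ and $Q$ satisfying \eqref{eq_env}, contradicting Proposition \ref{prop_no}.

Put $Y=C_G(N)$. As $G$ is not solvable, $N$ is not abelian and $Y\neq G$. For a finite set $X\subseteq N$ let
$$D(X)=\{a\in G:[x,a]\in Y\text{ for all }x\in X\},$$
so that $Y\leq C_G(X)\leq D(X)$. Define a subgroup of $G/Y$ by
$$\Delta(X)=\begin{cases}C_G(X)/Y&\text{if }C_G(X)\neq Y,\\ D(X)/Y&\text{if }C_G(X)=Y.\end{cases}$$
In both cases $X$ centralizes $\Delta(X)$, and $\Delta(X^u)=\Delta(X)^u$ for $u\in G$. Although $G/Y$ need not be an $\Mh$-group, the next two claims give a chain condition for the groups $\Delta(X)$.

\begin{claim}\label{cl_D}
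If $x,g\in N$, then $D(\{x,g\})$ centralizes $[x,g]$. If $X\subseteq X_1$ are finite subsets of $N$ and $C_G(X)=Y$, then
$$D(X_1)=D(X)\cap C_G(\{[x,g]:x\in X,\ g\in X_1\}).$$
\end{claim}

\begin{proof}
Let $x,g\in N$ and $a\in D(\{x\})$. As $x^a\in xY$ and $Y$ centralizes $N$, we have $[x,g]^a=[x,g^a]$. Therefore
$$[x,g]^a=[x,g]\iff x^{g^a}=x^g\iff g^ag^{-1}\in C_G(x).$$
The last condition holds if $a\in D(\{g\})$. This proves the first assertion and the inclusion from left to right. Conversely, suppose that $a\in D(X)$ centralizes $[x,g]$ for all $x\in X$. Then $g^ag^{-1}\in C_G(X)=Y$, so $a\in D(\{g\})$.
\end{proof}

\begin{claim}\label{cl_chain}
If $X_0\subseteq X_1\subseteq\cdots$ are finite subsets of $N$, then $\Delta(X_{i+1})$ is a large subgroup of $\Delta(X_i)$ for all sufficiently large $i$.
\end{claim}

\begin{proof}
If $C_G(X_i)\neq Y$ for all $i$, then $\Delta(X_i)=C_G(X_i)/Y$ for all $i$. Otherwise we may assume that $C_G(X_0)=Y$. By Claim \ref{cl_D} we then have $\Delta(X_i)=(D(X_0)\cap C_G(W_i))/Y$ for an increasing sequence of finite sets $W_i$. In both cases the groups $\Delta(X_i)$ decrease, and by Lemma \ref{lem_tame}(2) their successive indices are eventually finite. If all these groups are infinite we are done. If one is finite, the sequence is eventually constant.
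\end{proof}

Every element of $E$ lies in a maximal subgroup, and $G=\langle E\rangle$ is not solvable. So there are at least two maximal subgroups, and the trivial group is shared. The finitely generated nilpotent group $G/N$ satisfies the maximal condition on subgroups. Hence we can choose a shared $I_0$ with $I_0N$ maximal.

Consider the pairs $(J,W)$, where $J\geq I_0$ is shared and $W$ is a finite subset of $J\cap N$, ordered by inclusion in both coordinates. By Claim \ref{cl_chain} there is such a pair $(I,X)$ for which
\begin{equation}\label{eq_stab}
\Delta(W)\text{ is a large subgroup of }\Delta(X)\quad\text{whenever }(J,W)\geq(I,X).
\end{equation}
Write $\Delta=\Delta(X)$. This group is non-trivial. That is clear if $C_G(X)\neq Y$. Otherwise $\Delta$ is the centralizer in the non-trivial group $G/Y$ of the image of $\langle X\rangle$, and $\langle X\rangle$ is nilpotent because $X\subseteq I$. Define the subgroup
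$$M=\{g\in N: g\text{ centralizes a large subgroup of }\Delta\}.$$

\begin{claim}\label{cl_inv}
Let $J\geq I$ be shared. Then $N_G(J)$ normalizes $M$, and $MJ=MI$.
\end{claim}

\begin{proof}
Let $u\in N_G(J)$. By \eqref{eq_stab}, both $\Delta(X\cup X^u)$ and $\Delta(X^{u^{-1}}\cup X)$ are large in $\Delta$. Conjugating the second by $u$, we see that $\Delta(X\cup X^u)$ is also large in $\Delta^u$. So $M$ and $M^u$ both consist of the elements of $N$ which centralize a large subgroup of $\Delta(X\cup X^u)$. Hence $M^u=M$.

Each $g\in J\cap N$ centralizes $\Delta(X\cup\{g\})$, which is large in $\Delta$ by \eqref{eq_stab}. Thus $J\cap N\leq M$. By the choice of $I_0$ we have $JN=IN$, so $J=I(J\cap N)$ and $MJ=MI$.
\end{proof}

\begin{claim}\label{cl_small}
$\tC_G([M,M])\not\leq Y$.
\end{claim}

\begin{proof}
Write $\Delta=B/Y$. An element $c$ of $[M,M]$ is a product of commutators of finitely many elements of $M$. These elements centralize a common large subgroup $B_c/Y$ of $\Delta$. By Claim \ref{cl_D}, the group $B_c$ centralizes $c$.

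If $\Delta$ is finite, then $B_c=B$ for all $c$, so $Y<B\leq C_G([M,M])$. If $\Delta$ is infinite, we use that $[M,M]\leq\tC_G(B)$. Proposition \ref{prop_basic}(1) gives
$$B\ls\tC_G(\tC_G(B))\leq\tC_G([M,M]),$$
whereas $Y$ has infinite index in $B$.
\end{proof}

By Claim \ref{cl_inv}, $I$ normalizes $M$, so $MI$ is a group. Put $Q=\langle E\cap MI\rangle$. Since $I$ is solvable, so is $MI/[M,M]$. Hence $Q\cap[M,M]$ is a subgroup of $N$, normal in $Q$ with solvable quotient. By Claim \ref{cl_small} its almost centralizer is not $Y$. So $Q$ is solvable by Lemma \ref{lem_red}(c).

Finally, let $J\geq I$ be shared. By Claim \ref{cl_inv} we have $Q=\langle E\cap MJ\rangle$. This group contains the $E$-subgroup $J$ and is normalized by $N_G(J)$. Thus \eqref{eq_env} holds, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Theorem \ref{thm_engel}, the normal subgroup $\langle L(G)\rangle$ is locally nilpotent. Hence $L(G)\subseteq\HP(G)$. Conversely, if $x\in\HP(G)$ and $g\in G$, then $\langle[g,x],x\rangle$ is nilpotent, so $x\in L(G)$. The group $\HP(G)$ is solvable and hypercentral by Theorem \ref{thm_ln}.

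In particular, the normal subgroup $B=\langle\oL(G)\rangle$ is locally nilpotent and solvable. By Fact \ref{fact_engel}(2), all its elements are bounded left Engel in $B$. So $B$ is nilpotent by Theorem \ref{thm_ln}, and $\oL(G)\subseteq B\leq F(G)$. Conversely, by Fitting's theorem each element of $F(G)$ lies in a normal nilpotent subgroup, and hence in $\oL(G)$.
\end{proof}

\section{Consequences and examples}\label{sec_cons}

By Theorem \ref{thm_main}, an $\Mh$-group all of whose elements are left Engel is locally nilpotent, and one satisfying an Engel law $[g,{}_kx]=1$ is nilpotent. For $\Mt$-groups the second statement is uniform. Call $x$ \emph{left $k$-Engel} if $[g,{}_kx]=1$ for all $g$.

\begin{cor}
For all $m$ and $k$ there is $c$ with the following property. In any group satisfying the $\Mt$-condition with constant $m$, the left $k$-Engel elements generate a nilpotent subgroup of class at most $c$.
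\end{cor}

\begin{proof}
Otherwise, for each $n$ some such group contains left $k$-Engel elements $x_0,\dots,x_n$ with $[x_0,\dots,x_n]\neq1$. All these conditions are first-order. By compactness, some $\Mt$-group contains left $k$-Engel elements $(x_i:i<\omega)$ with $[x_0,\dots,x_n]\neq1$ for all $n$. This contradicts Theorem \ref{thm_main}(2).
\end{proof}

An element $a$ is \emph{right Engel} if for each $g$ there is $n$ with $[a,{}_ng]=1$, and \emph{bounded right Engel} if $n$ can be chosen independently of $g$. Denote the sets of these elements by $R(G)$ and $\oR(G)$.

\begin{cor}
If $G$ is an $\Mh$-group, then $L(G)$, $\oL(G)$, $R(G)$ and $\oR(G)$ are all subgroups.
\end{cor}

\begin{proof}
Heineken \cite{Hei} showed that $R(G)^{-1}\subseteq L(G)$ and $\oR(G)^{-1}\subseteq\oL(G)$ in any group. So Theorem \ref{thm_main} gives $R(G)\subseteq\HP(G)$ and $\oR(G)\subseteq F(G)$. Let $a,b\in R(G)$ and $g\in G$, and choose $n\geq1$ with $[a,{}_ng]=[b,{}_ng]=1$. The group
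$$P=\langle[a,{}_ig],[b,{}_ig]:i<n\rangle\leq\HP(G)$$
is normalized by $g$ and is nilpotent, say of class at most $c$. Moreover $(g-1)^n$ annihilates $P/[P,P]$. The $i$th lower central factor of $P$ is a quotient of the $i$th tensor power of $P/[P,P]$, so it is annihilated by $(g-1)^{in}$. Hence $[ab^{-1},{}_lg]=1$ for $l=nc(c+1)/2$. If $a,b\in\oR(G)$, then $P\leq F(G)$, and both $n$ and $c$ can be chosen independently of $g$.
\end{proof}

We end with three examples. The first shows that the class $\Mh$ is larger than the union of $\Mn$ and $\Mt$.

\begin{expl}
Let $G_1$ be an infinite extraspecial $p$-group. The centralizer of each element has index at most $p$, and the center has infinite index. So $G_1$ is an $\Mt$-group but not an $\Mn$-group. Let $G_2$ be the free product of the groups $\mathrm{GL}_n(\mathbb Q)$ for $n\geq1$. It is an $\Mn$-group, by the usual description of centralizers in free products. It is not an $\Mt$-group, as diagonal matrices give arbitrarily long chains of centralizers with infinite indices. Combining witnesses for the two projections of a set shows that $G_1\times G_2$ is an $\Mh$-group, and it satisfies neither of the other two conditions.
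\end{expl}

The second shows that ``tend to infinity'' cannot be replaced by ``are infinite'' in the definition of $\Mh$.

\begin{expl}\label{ex_sharp}
Let $G$ be the restricted direct product of the unitriangular groups $\mathrm{UT}_n(\mathbb F_p)$ for $n\geq2$. The centralizer of any finite set has finite index, so none of the indices \eqref{eq_ind} is ever infinite. Yet $G=F(G)$ is not even solvable.
\end{expl}

In linear groups the right Engel elements form the hypercenter \cite{Gru66}. The last example shows that this companion of Theorem \ref{thm_main} fails already for $\Mn$-groups.

\begin{expl}
Let $T$ be an infinite group whose proper non-trivial subgroups all have the same prime order $p$ \cite{Ols}. Put $A=\mathbb F_p[T]$ and $G=A\rtimes T$, with projection $\pi:G\to T$. Along a descending chain of centralizers $C_G(H)$, with $H$ increasing, each of the subgroups $\pi(H)$ and $\pi(C_G(H))$ of $T$ changes at most twice. Since $C_G(H)\cap A=C_A(\pi(H))$, the chain has at most four proper steps. So $G$ is an $\Mn$-group. For every $g\in G$ we have $(g-1)^p=g^p-1=0$ on $A$, so $A\subseteq\oR(G)$. But $C_G(A)=A$ and $C_A(T)=0$, so $G$ has trivial center.
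\end{expl}

\end{document}
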